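\documentclass[prb,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\epsilon}
\def\gp{g_\parallel}
\def\gt{g_\perp}
\def\Up{\Upsilon}

\title{Exact Amplitudes and Logarithmic Corrections in the Critical
Behavior of the Spin-1/2 Alternating Heisenberg Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the ground-state energy and the triplet and singlet gaps of
the $S=1/2$ alternating Heisenberg chain at small alternation $\delta$.
The amplitudes and the first two orders of logarithmic corrections are
obtained in closed form, with no fitted parameter. If $g$ is the small
solution of $\delta=\delta_*g^{-3/2}e^{-3/(2g)}$, where
$\delta_*=\Gamma(1/4)^2/\sqrt{2\pi}$, the triplet gap is
$3.8116\,\delta^{2/3}g^{1/2}\exp[-0.4796g-0.1674g^2+O(g^3)]$. The
derivation is field theoretic. It uses an exact $SU(2)$ selection rule to
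fix second-order terms from first-order results for an anisotropic chain.
The large scale $\delta_0$ found in DMRG fits turns out to grow as
$|\ln\delta|^{3/2}$, and the amplitude previously inferred from numerical
data must be multiplied by $(\pi/3)^{2/3}$. Published DMRG gaps for
$2^{-6}\le\delta\le2^{-3}$ are reproduced to better than $1\%$.
\end{abstract}

\maketitle

\section{Introduction}

Near a quantum critical point with a marginal operator, power laws carry
logarithmic corrections that remain large at every accessible scale. A
quantitative theory must then supply the amplitudes and the subleading
logarithms as well as the exponents. In this paper we do so for the
spin-1/2 alternating Heisenberg chain, the basic model of a spin-Peierls
antiferromagnet,
\be
H=\tilde J\sum_{j=1}^{L}\big[1-(-1)^j\delta\big]\,
\vec S_j\cdot\vec S_{j+1}.
\label{H}
\ee
We set $\tilde J=1$ and take $L\to\infty$. The ground-state energy per
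spin is $\tilde e_0(\delta)$, the gap to the lowest triplet is
$\tilde\Delta(\delta)$, and the gap to the lowest excited singlet is
$\tilde\Delta_s(\delta)$. The uniform chain is gapless, with energy per
spin $e_0=1/4-\ln2$.

Cross and Fisher \cite{CF} found the exponents $4/3$ and $2/3$ for the
energy and the gap. Black and Emery \cite{BE} and Affleck {\it et al.}
\cite{AGSZ} added the leading logarithms,
\be
e_0-\tilde e_0\simeq\frac{\alpha\,\delta^{4/3}}{\ln(\delta/\delta_0)},
\qquad
\tilde\Delta^2\simeq
\frac{\alpha_{gap}\,\delta^{4/3}}{\ln(\delta/\delta_0)},
\label{BE}
\ee
but did not determine the constants. Critical exponents of the related
planar random-cluster models have recently been established rigorously
\cite{RC}.

Papenbrock {\it et al.} \cite{Pap} tested Eq.~(\ref{BE}) with the density
matrix renormalization group (DMRG). They found effective exponents $1.45$
and $0.73$. Their fits gave $\alpha\approx-2.2$ and
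$\alpha_{gap}\approx-19.4$, with unexpectedly large scales
$\delta_0\approx110$ and $115$. They noted that no prediction for these
constants was available.

Orignac \cite{Ori} later obtained quantitative formulas from the
sine-Gordon model and the one-loop renormalization group (RG). Takayoshi
and Sato \cite{TS} determined the coefficient of the bosonized dimer
operator numerically. The most accurate result known to us is that of
Hikihara, Furusaki and Lukyanov \cite{HFL}, who wrote
\be
\tilde\Delta=\sqrt{2\pi^3}\,e^{\gamma_E}g_H^{-1/2}e^{-1/g_H},\qquad
\delta=\frac{2\Gamma(1/4)}{3\Gamma(3/4)}
\left[\frac{\Gamma(2/3)\,\tilde\Delta}{\sqrt2\,\Gamma(1/6)}\right]^{3/2}
\frac{C(g_H)}{g_H^{3/4}},
\label{HFL}
\ee
where $\gamma_E$ is Euler's constant. They fitted
$C=C_0+C_1g_H+C_2g_H^2$ to DMRG gaps for chains of up to 3200 spins, and
inferred $C_0=1$, $C_1=0$ and $C_2=1.80(3)$. First-order corrections to
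the mass ratios of the underlying field theory have been studied in
Refs.~\onlinecite{CM,TO,Cuomo}.

In this work we derive the amplitude and the first two correction terms
for each of $e_0-\tilde e_0$, $\tilde\Delta$ and $\tilde\Delta_s$. The
results are Eqs.~(\ref{mainE}), (\ref{mainT}) and (\ref{mainS}). They
determine the constants in Eq.~(\ref{BE}) and all three coefficients in
Eq.~(\ref{HFL}). In particular $C_0=3/\pi$ and $C_1\ne0$.

The derivation takes as given the low-energy effective Hamiltonian of the
XXZ chain, published exact results for the sine-Gordon model, and
RG-improved perturbation theory. Each input is stated where it is used.
The results are exact in the field-theoretic sense of
Refs.~\onlinecite{Luk,LT}; we do not claim a mathematically rigorous
theorem about Eq.~(\ref{H}).

\section{Analytical method}

We approach the isotropic chain from the easy-plane side, as Lukyanov
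\cite{Luk}, Affleck \cite{Aff} and Lukyanov and Terras \cite{LT} did for
the spin correlations. In Eq.~(\ref{H}) we replace
$\vec S_j\cdot\vec S_{j+1}$ by
\be
h_j=S^x_jS^x_{j+1}+S^y_jS^y_{j+1}+\cos(\pi\eps)\,S^z_jS^z_{j+1}.
\ee
The uniform chain then has velocity $v=\sin(\pi\eps)/(2\eps)$. We use the
abbreviations
\be
\eta=1-\eps,\quad t=\frac{\eps}{\eta},\quad b=\frac{1+t}{4},\quad
\xi=\frac{b}{1-b},\quad \Up(x)=\frac{\Gamma(x)}{\Gamma(1-x)}.
\ee
A mass scale $\Lambda$ is defined by the exact energy defect,
\be
\frac{\tilde e_0(0,\eps)-\tilde e_0(\delta,\eps)}{v}
=\frac{\Lambda^2}{4\sqrt3}.
\label{Lam}
\ee
We write $vm_\pm$ and $vm_1$ for the gaps of the $S^z=\pm1$ and $S^z=0$
members of the triplet, and $vm_2$ for the gap of the singlet.

\medskip\noindent{\it The selection rule.}
The anisotropy changes $H$ by $-\frac12\pi^2\eps^2(\frac13H+T)+O(\eps^4)$,
where
\[
T=\sum_j[1-(-1)^j\delta]
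\big(S_j^zS_{j+1}^z-\tfrac13\vec S_j\cdot\vec S_{j+1}\big).
\]
Since $v=\frac{\pi}{2}(1-\pi^2\eps^2/6)+O(\eps^4)$, the term proportional
to $H$ cancels in $H/v$. The operator $T$ is a tensor of rank two. By the
Wigner-Eckart theorem it has zero expectation value in a singlet and zero
trace on a triplet. Hence, at $\eps=0$ and fixed $\delta$,
\be
\frac{\partial\Lambda}{\partial\eps^2}
=\frac{\partial m_2}{\partial\eps^2}
=\frac{\partial(m_+m_-m_1)}{\partial\eps^2}=0 .
\label{WE}
\ee
These lattice identities will replace second-order perturbation theory in
the marginal operator.

\medskip\noindent{\it The effective Hamiltonian.}
Let $e^{\pm i\Phi}$ be the vertex operators of the Gaussian model,
normalized by $\langle e^{i\Phi(r)}e^{-i\Phi(0)}\rangle=r^{-1/\eta}$ with
unit lattice spacing. The staggered parts of $\sigma^z_j=2S_j^z$ and
$h_j$ are
\be
\sigma_j^z\simeq(-1)^j\sqrt{2A_z}\,\sin\Phi,\qquad
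h_j\simeq(-1)^jD\cos\Phi .
\label{bos}
\ee
Up to terms whose effects are smaller by powers of $\Lambda$,
\be
\frac Hv=H_{\rm Gauss}+\int dx\,
\Big(-2\mu\cos\Phi+\frac{\lambda}{2\pi}\cos2\Phi\Big),
\qquad 2\mu=\frac{\delta D}{v}.
\label{eff}
\ee
Two of the constants are known [Ref.~\onlinecite{Luk}, and Eqs.~(2.41)
and (4.3) of Ref.~\onlinecite{LT}]:
\begin{gather}
\lambda=-4\Up(1+t)K^{2t},\qquad
A_z=\frac{8}{\pi^2}\Big(\frac K\eta\Big)^{1+t}e^{I},\qquad
K=\frac{\Gamma(\frac1{2\eps}+\frac12)}
{2\sqrt\pi\,\Gamma(\frac1{2\eps}+1)},\nonumber\\
I=\int_0^\infty\frac{ds}{s}
\Big[1-\coth(\eta s)\tanh(\eps s)-(1-t)e^{-2s}\Big].
\label{known}
\end{gather}

We obtain the remaining constant $D$ from the quantum-group intertwiner
of Pasquier and Saleur \cite{PS}. Put $q=e^{i\pi\eps}$ and
\be
U_j=-2h_j+\tfrac12\cos\pi\eps
+\tfrac i2\sin\pi\eps\,(\sigma_j^z-\sigma_{j+1}^z).
\ee
On the sites $(j,j+1)$ this is the matrix $ss^T$, where
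$s=q^{1/2}|{\uparrow\downarrow}\rangle
-q^{-1/2}|{\downarrow\uparrow}\rangle$. The operator
\be
S_q^-=\sum_{j=1}^Lq^{-(\sigma_1^z+\dots+\sigma^z_{j-1})/2}\,\sigma_j^-\,
q^{(\sigma^z_{j+1}+\dots+\sigma_L^z)/2}
\ee
commutes with $U_1,\dots,U_{L-1}$. For the bond $(L,1)$ that closes an
even ring, define $U_L'=\Omega U_L\Omega^{-1}$ with
$\Omega=q^{(\sigma^z_L-\sigma^z_1)/2}$. This is a bond with twist
$2\pi\eps$.

On states with $S^z=1$ we have $S_q^-U_L=U_L'S_q^-$. Indeed, the terms of
$S_q^-$ with $1<j<L$ involve the sites $L$ and $1$ only through $\Omega$.
The other two terms sum to
$X=q^{M_z+\sigma^z_L/2}\sigma_1^-+q^{-M_z-\sigma_1^z/2}\sigma_L^-$, where
$M_z$ is the spin of the remaining sites. For $M_z=1$ one finds $Xs=0$,
and for $M_z=0$ one finds $U'_LX|{\uparrow\uparrow}\rangle=0$. Thus
$XU_L=U_L'X=0$ in this sector.

Up to a constant, $-\frac12(U_1+\dots+U_{L-1}+U_L')$ is the Hermitian
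Hamiltonian of the uniform twisted ring. The image of the $S^z=1$ sector
under $S_q^-$ is invariant under this Hamiltonian and under each $U_j$
with $j<L$. For generic $q$ the map is injective, so the image carries
exactly the levels of the untwisted $S^z=1$ sector. The lowest of them has
scaling dimension $\eta/2$.

The twisted $S^z=0$ sector has primary states $|n\rangle$ of dimension
$(n+\eps)^2/(2\eta)$ \cite{ABB}. For $\eps<1/2$ its ground state
$|0\rangle$ lies below all levels of the image, and is therefore
orthogonal to the image. The state $|{-1}\rangle$ has dimension $\eta/2$
and belongs to the image. It follows that
$\langle0|U_j|{-1}\rangle=0$.

Only one of the two exponentials $e^{\pm i\Phi}$ connects these states,
so its coefficient in $U_j$ must vanish. By Eq.~(\ref{bos}) the two
coefficients are $(-1)^j(-D\pm\sin\pi\eps\sqrt{A_z/2})$. Choosing $D>0$
by a shift of $\Phi$, we find
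\be
D=\sin\pi\eps\,\sqrt{A_z/2},\qquad \mu=\delta\,\eps\sqrt{A_z/2}.
\label{D}
\ee
This extends to all $0<\eps<1/2$ by continuity. At $\eps=1/2$ it gives
the free-fermion value $D=1/\pi$. At $\eps=1/3$ it gives $D=0.4009$,
while Table I of Ref.~\onlinecite{HFL} yields $0.4010(3)$.

\medskip\noindent{\it Zeroth and first order in $\lambda$.}
At $\lambda=0$, Eq.~(\ref{eff}) is the sine-Gordon model. Its soliton
mass $M$, energy density $E$ and spectrum satisfy \cite{Zam}
\begin{gather}
\mu=\frac{\Up(b)}{\pi}\,m^{2-2b},\qquad
m=\frac{M\sqrt\pi\,\Gamma(\frac{1+\xi}2)}{2\Gamma(\frac\xi2)},\qquad
E=-\frac{M^2}{4}\tan\frac{\pi\xi}{2},\nonumber\\
m_\pm=M,\qquad m_n=2M\sin\frac{n\pi\xi}{2}\quad(n=1,2).
\label{SG}
\end{gather}
Since $E=-\Lambda^2/(4\sqrt3)$, we have $m=\rho\Lambda$ with
\be
\rho^2=\frac{\pi}{4\sqrt3}\,\frac{\Up(\frac{1+\xi}{2})}{\Up(\frac\xi2)}.
\ee

The expectation values $V_n=\langle e^{in\Phi}\rangle$ are given by the
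Lukyanov-Zamolodchikov formula \cite{LZ},
\be
V_n=m^{2n^2b}\exp\int_0^\infty\frac{ds}{s}\left[
\frac{\sinh^2(2nbs)}{2\sinh(bs)\sinh s\,\cosh((1-b)s)}
-2n^2be^{-2s}\right],
\ee
continued analytically in $b$ where necessary. For $V_2/V_1$ the first
term in the bracket reduces to $\sinh(6bs)[\coth s-\tanh((1-b)s)]$, which
integrates to gamma functions:
\be
\frac{V_2}{V_1}=\frac{1+\xi}{2}\,m^{6b}\,
\frac{\Up(\frac{3\xi}2)\Up(\frac{1-3\xi}2)}{\Up(3b)} .
\ee
Because $E\propto\mu^{1+\xi}$, we also have $V_1=-(1+\xi)E/(2\mu)$. The
first-order shift $\lambda V_2/(2\pi)$ of $E$ therefore changes
$\ln\Lambda^2$ at fixed $\delta$ by $-(1+\xi)R$, where
\be
R=\frac\lambda8(1+\xi)(\rho\Lambda)^{2t}\,
\frac{\Up(\frac{3\xi}2)\Up(\frac{1-3\xi}2)}{\Up(b)\Up(3b)} .
\label{R}
\ee
Equivalently, it changes $\ln\delta$ at fixed $\Lambda$ by $R$.

For the masses we use form-factor perturbation theory \cite{DMS}. In a
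large volume, the expectation value of $\cos n\Phi$ in the state of a
particle $a$ at rest is $V_n[1+F_a(n)/(m_aL)]$. Differentiating $m_a$
with respect to $\mu$ gives $F_a(1)=m_a^2/(2E)$. The shift of
$\ln m_a^2$ is therefore $f_a=F_a(2)/F_a(1)$ times the shift of
$\ln\Lambda^2$. Only the dependence of $F_a(n)$ on $n$ is needed.

Put $c=\cos\pi\xi$ and $[n]=\sin(n\pi\xi)/\sin\pi\xi$. The breather form
factors \cite{KM,BPTW} at equal rapidities give $F_1(n)\propto[n]^2$ and
$F_2(n)\propto[n]^2\{[n]^2-1/(1-c)\}$.

For the soliton we use the determinant formula of Jimbo, Miwa and Smirnov
\cite{JMS}, as extended to soliton states by Heged\H us \cite{Heg}. Up to
a factor independent of the state, $\langle e^{in\Phi}\rangle$ is the
determinant of the $n\times n$ matrix
$\delta_{jl}\tan[(2j-1)\pi\xi/2]+\omega_{jl}$. For one soliton at rest
$\omega=O(1/L)$, and at this order its diagonal entries are equal. Hence
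$F_\pm(n)\propto\sum_{j=1}^n\cot[(2j-1)\pi\xi/2]$. Altogether,
\be
f_\pm=\frac{4c}{1+2c},\qquad f_1=4c^2,\qquad f_2=4c\,(1-4c^2+4c^3).
\label{f}
\ee
As $\xi\to0$, $f_\pm$ tends to $4/3$. This is the ratio of the integrals
of $1-\cos2\Phi$ and $1-\cos\Phi$ over a classical kink, as it should be.

\medskip\noindent{\it The renormalization group.}
As $\eps\to0$ the operator $\cos2\Phi$ becomes marginal, and the series
in $\lambda$ must be resummed. We use the running couplings of
Refs.~\onlinecite{Zam,Luk},
\be
\gp=2\eps\coth2\eps\tau,\qquad \gt=\frac{2\eps}{\sinh2\eps\tau},\qquad
\ell\equiv\ln\frac{\Lambda}{\Lambda_0}=-\tau-\tfrac12\ln\gt .
\label{run}
\ee
With a prime denoting $d/d\tau$, they obey $\gp'=-\gt^2$,
$\gt'=-\gp\gt$, $\ell'=-1+\gp/2$ and $\gp^2-\gt^2=4\eps^2$. The constant
$\Lambda_0$ only specifies the scheme, and we take
\be
\Lambda_0=2^{5/6}\,\Gamma(1/6)/\Gamma(2/3).
\ee

The alternation opens a gap, so perturbation theory in the couplings at
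the scale $\Lambda$ has no infrared divergences. Our RG input is the usual
consequence of this: $d\ln\delta/d\ell$ and $Y_a=\ln(m_a^2/\Lambda^2)$
have asymptotic expansions in powers of $\gp$ and $\gt$, with
coefficients independent of $\eps$.

To integrate $d\ln\delta/d\tau$, we reduce its monomials to $\gt^n$ and
$\gp\gt^n$ by means of $\gp^2=\gt^2+4\eps^2$. The identities
\[
(\gt^n)'=-n\gp\gt^n,\qquad
(\gp\gt^n)'=-(n+1)\gt^{n+2}-4n\eps^2\gt^n
\]
turn each of these into the derivative of a polynomial, apart from
multiples of $1$, $\gp$ and $\gt$. Those three integrate to $\tau$,
$-\ln\gt$ and $-\ln(\gp+\gt)$. Thus
\be
\ln\delta=a_1\ell+a_2\ln\gt+a_3\ln(\gp+\gt)+P(\gp,\gt),
\label{form}
\ee
where the $a_i$ are power series in $\eps^2$ and $P$ is a power series in
the couplings. The integration constant is itself a series in
$\eps^2=(\gp^2-\gt^2)/4$, because the gapped chain depends smoothly on
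$\cos\pi\eps$. It has been included in $P$.

Two limits constrain these series. The first is $\Lambda\to0$ at fixed
small $\eps$. With $w=e^{-2\eps\tau}$, and up to relative corrections
$O(w^2)$,
\be
\gp=2\eps,\qquad \gt=4\eps w,\qquad w=(4\eps)^te^{2t\ell}.
\label{w}
\ee
An expansion in $\lambda$ is then an expansion in $\gt$. The results
above thus give the coefficients of $\gp^n$ and $\gp^n\gt$.

The second limit is $\eps\to0$ at fixed $\ell$, where both couplings tend
to a common value $\bar g$. Expanding Eq.~(\ref{run}) gives
\be
\frac{\partial\gp}{\partial\eps^2}
=\frac{4}{3\bar g}-\frac{1}{3(1-\bar g/2)},\qquad
\frac{\partial\gt}{\partial\eps^2}
=-\frac{2}{3\bar g}-\frac{1}{3(1-\bar g/2)}.
\label{dg}
\ee
For any series $P=\sum p_{ij}\gp^i\gt^j$ it follows that
\be
\frac{\partial P}{\partial\eps^2}
=\frac{4p_{10}-2p_{01}}{3\bar g}
+\frac{8p_{20}+2p_{11}-4p_{02}-p_{10}-p_{01}}{3}+O(\bar g).
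\label{dP}
\ee
By Eq.~(\ref{WE}), the derivatives of $\ln\delta$, $Y_2$ and
$Y_++Y_-+Y_1$ at fixed $\ell$ vanish. In each case the order
$1/\bar g$ is a check on coefficients already known. The order
$\bar g^0$ determines $p_{02}$, the one second-order coefficient that is
still missing.

\section{Results}

We need the following constants:
\begin{gather}
G=1-\frac1{3^2}+\frac1{5^2}-\dots=0.915966,\qquad
G_3=1-\frac1{2^2}+\frac1{4^2}-\frac1{5^2}+\dots=0.781302,\nonumber\\
k=\frac{2\pi}{3\sqrt3}=1.209200,\qquad
\sigma=\frac G4+\frac{G_3}{2}-\frac1{32}=0.588393 .
\end{gather}

\medskip\noindent{\it The ground-state energy.}
We first expand the exact data in $\eps$. Stirling's formula gives
$\ln K=\frac12\ln(\eps/2\pi)-\eps/4+O(\eps^3)$. In $I$, the part
$1-\tanh\eps s-e^{-2s}$ of the bracket integrates to $\ln(\pi/2\eps)$.
The rest gives $-t(\gamma_E-\ln\eta)+O(\eps^3)$ when $\tanh\eps s$ is
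expanded. Equations~(\ref{known}) and (\ref{D}) then yield
\begin{align}
\ln\frac\mu\delta&=\frac12\ln\frac{2\eps}{\pi}
+\frac{1+t}{4}\ln\frac{\eps}{2\pi}
+\Big(\frac38-\frac{\gamma_E}2\Big)t-\frac{t^2}{4},\nonumber\\
\ln\frac{\lambda}{4t}&=t\ln\frac{\eps}{2\pi}-2\gamma_Et-\frac{t^2}{2}.
\label{ex1}
\end{align}
Here and in the next two equations, the omitted terms form power series
in $\eps$ that start at $\eps^3$.

For the sine-Gordon quantities put $\nu=\xi-\frac13=4t/(9-3t)$. The
polygamma function $\psi_1=(\ln\Gamma)''$ satisfies
$\psi_1(\frac14)-\psi_1(\frac34)=16G$,
$\psi_1(\frac13)-\psi_1(\frac23)=9G_3$ and
$\psi_1(\frac16)-\psi_1(\frac56)=45G_3$. Therefore
\begin{align}
\ln\Up(b)&=\ln\Up(\tfrac14)-\tfrac12(\gamma_E+3\ln2)\,t+\tfrac12Gt^2,
\nonumber\\
\ln[\Up(b)\Up(3b)]&=-(2\gamma_E+6\ln2)\,t-4Gt^2,\nonumber\\
\ln(\rho\Lambda_0)&=\ln(2^{-1/6}\sqrt\pi)+\nu\ln2-\tfrac{27}{8}G_3\nu^2,
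\nonumber\\
\ln\big[-\tfrac32\nu\,\Up(\tfrac{3\xi}2)\Up(\tfrac{1-3\xi}2)\big]
&=-6\nu\ln2 .
\label{ex2}
\end{align}
We insert these expansions into Eqs.~(\ref{SG}) and (\ref{R}), using
$(1+\xi)/\nu=3/t$. Euler's constant cancels, and through first order in
$w$ we find
\begin{align}
\ln\delta={}&\ln\big[\sqrt{\pi/2}\,\Up(\tfrac14)\big]+\frac{3-t}{2}\,\ell
-\frac34\ln\eps-\frac t4\ln4\eps
-\frac38t+\Big(\frac G2-G_3+\frac14\Big)t^2+R,\nonumber\\
R={}&-w\big[1+(4G-\tfrac12)\eps^2\big].
\label{data}
\end{align}

We now compare Eq.~(\ref{data}) with Eq.~(\ref{form}). In the limit
(\ref{w}) we have $\ln\gt=(1+t)\ln4\eps+2t\ell$ and
$\ln(\gp+\gt)=\ln2\eps+2w$. The terms proportional to $\ell$ require
$a_1+2ta_2=(3-t)/2$. Multiplying by $\eta$ and separating even and odd
powers of $\eps$ gives $a_1=3/2$ and $a_2=-1/4$. The terms proportional
to $\ln\eps$ then give $a_3=-1/2$. These three values hold to all orders
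in $\eps^2$. The remaining terms give
\begin{gather}
p_{00}=\ln\big[\sqrt{2\pi}\,\Up(\tfrac14)\big],\qquad
p_{10}=-\frac3{16},\qquad p_{01}=0,\nonumber\\
p_{20}=\frac G8-\frac{G_3}{4}-\frac1{32},\qquad
p_{11}=\frac1{16}-\frac G2 .
\end{gather}

By Eq.~(\ref{dg}), the two logarithms in Eq.~(\ref{form}) contribute
$1/(4\bar g)+1/8+O(\bar g)$ to $\partial\ln\delta/\partial\eps^2$. The
pole cancels against the term $4p_{10}/(3\bar g)$ of Eq.~(\ref{dP}). This
cancellation was not imposed, and it tests the compatibility of
Eqs.~(\ref{known}), (\ref{D}), (\ref{SG}) and (\ref{R}). The next order
requires $8p_{20}+2p_{11}-4p_{02}=-9/16$, so that
\be
p_{02}=\frac7{64}-\frac{G_3}{2}.
\ee
At $\eps=0$ we therefore have
$\Lambda=\Lambda_0\,\bar g^{-1/2}e^{-1/\bar g}$ and
\be
\ln\frac{\delta}{\delta_*}=-\frac{3}{2\bar g}-\frac32\ln\bar g
-\frac{3\bar g}{16}
+\Big(\frac9{64}-\frac{3G}8-\frac{3G_3}4\Big)\bar g^2+O(\bar g^3),
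\label{param}
\ee
where $\delta_*=\Gamma(1/4)^2/\sqrt{2\pi}=5.24412$.

It is convenient to use a coupling that depends explicitly on $\delta$.
Let $g$ be the solution in $0<g<1$ of
\be
\frac1g+\ln g=\frac23\ln\frac{\delta_*}{\delta}.
\label{g}
\ee
Equation~(\ref{param}) gives $\bar g=g+g^3/8+O(g^4)$ and
\be
\frac\pi2\Lambda=A\,\delta^{2/3}g^{1/2}
\exp\Big[\frac g8+\sigma g^2+O(g^3)\Big],\qquad
A=\frac{2^{1/6}\pi^{4/3}\,\Gamma(1/6)}{\Gamma(2/3)\,\Gamma(1/4)^{4/3}}
=3.8116 .
\label{Lamg}
\ee
By Eq.~(\ref{Lam}), the ground-state energy defect is
\be
\boxed{\;e_0-\tilde e_0(\delta)=\frac{A^2}{2\sqrt3\,\pi}\,\delta^{4/3}g\,
\exp\Big[\frac g4+2\sigma g^2+O(g^3)\Big].\;}
\label{mainE}
\ee

\medskip\noindent{\it The gaps.}
At zeroth order in $\lambda$, Eq.~(\ref{SG}) gives
\[
Y_\pm=\ln\frac{\cot(\pi\xi/2)}{\sqrt3},\qquad
Y_1=\ln\frac{2\sin\pi\xi}{\sqrt3},\qquad
Y_2=\ln3+2Y_1+Y_\pm ,
\]
with $\pi\nu=(k/\sqrt3)(\gp+\frac23\gp^2+\dots)$. At first order, $Y_a$
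changes by $-(f_a-1)(1+\xi)R$, where
\[
-(1+\xi)R=\frac{2\gt}{3\gp}\Big[1+\frac{\gp}{6}+O(\gp^2)\Big].
\]
To expand Eq.~(\ref{f}) we put
$d=1-2c=k\gp[1+(\frac23+\frac k6)\gp+\dots]$. Then
$f_\pm-1=-d/(2-d)$, $f_1-1=-2d+d^2$ and $f_2-1=-2d^3+d^4$. Through second
order in the couplings,
\begin{align}
Y_\pm&=-\frac{2k}3\gp-\frac k3\gt+\frac{k^2-4k}{9}\gp^2
-\frac k3\Big(\frac56+\frac{2k}3\Big)\gp\gt+y_\pm\gt^2,\nonumber\\
Y_1&=\frac k3\gp-\frac{4k}3\gt+\frac{2k-2k^2}{9}\gp^2
-\frac{4k}3\Big(\frac56-\frac k3\Big)\gp\gt+y_1\gt^2,\nonumber\\
Y_2&=\ln3-\frac{k^2}3\gp^2+y_2\gt^2 .
\end{align}
The linear terms of $Y_\pm$ and $Y_1$ coincide at $\gp=\gt$, as $SU(2)$
symmetry requires. This is a second check that was not imposed.

The sum $Y_++Y_-+Y_1$ has coefficients $p_{10}=-k$, $p_{01}=-2k$,
$p_{20}=-2k/3$ and $p_{11}=-5k/3$. The pole in Eq.~(\ref{dP}) again
cancels, and the constant term gives $y_++y_-+y_1=-17k/12$. For the
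singlet the same equation gives $y_2=-2k^2/3$. At $\eps=0$ the three
triplet masses are equal, so
\be
Y_\pm=Y_1=-kg-\tfrac54kg^2+O(g^3),\qquad Y_2=\ln3-k^2g^2+O(g^3).
\ee
Together with Eq.~(\ref{Lamg}) this gives the triplet gap,
\be
\boxed{\;\tilde\Delta(\delta)=A\,\delta^{2/3}g^{1/2}
\exp\Big[\Big(\frac18-\frac k2\Big)g
+\Big(\sigma-\frac{5k}8\Big)g^2+O(g^3)\Big],\;}
\label{mainT}
\ee
and the singlet gap,
\be
\boxed{\;\tilde\Delta_s(\delta)=\sqrt3\,A\,\delta^{2/3}g^{1/2}
\exp\Big[\frac g8+\Big(\sigma-\frac{k^2}2\Big)g^2+O(g^3)\Big].\;}
\label{mainS}
\ee
The two coefficients in Eq.~(\ref{mainT}) are $-0.47960$ and $-0.16736$.

\medskip\noindent{\it The constants in the logarithmic laws.}
We can now rewrite Eqs.~(\ref{mainE}) and (\ref{mainT}) in the form
(\ref{BE}). Since
$\frac32g^{-1}=\ln(\delta_*g^{-3/2}/\delta)$, the amplitudes are
\be
\alpha=-\frac{\sqrt3A^2}{4\pi}=-2.002,\qquad
\alpha_{gap}=-\frac{3A^2}{2}=-21.79 ,
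\label{alpha}
\ee
and the scales are
\be
\delta_0^{\rm energy}=\delta_*e^{-3/8}g^{-3/2}\,[1+O(g)],\qquad
\delta_0^{\rm gap}=e^{\pi/\sqrt3}\,\delta_0^{\rm energy}\,[1+O(g)].
\label{d0}
\ee
Thus $\delta_0$ is not a constant. It diverges as $|\ln\delta|^{3/2}$,
and asymptotically it is $6.13$ times larger for the gap than for the
energy.

Over a short range of $\delta$, a fit with constant $\delta_0$ absorbs
this drift into both parameters. For example, the straight line through
our values of $\delta^{4/3}/\tilde\Delta^2$ at $\delta=2^{-6}$ and
$2^{-7}$, plotted against $\ln\delta$, gives $\alpha_{gap}\approx-18.6$
and $\delta_0\approx85$. This is close to the fit of
Ref.~\onlinecite{Pap}, and explains the large scale found there. The
effective gap exponent is
\be
\frac{d\ln\tilde\Delta}{d\ln\delta}
=\frac23+\frac g3\big[1+0.041g-0.629g^2+O(g^3)\big].
\ee
It varies from $0.72$ to $0.75$ for $2^{-7}\le\delta\le2^{-3}$, in
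agreement with the fitted value $0.73$.

\medskip\noindent{\it Comparison with published DMRG data.}
Table~\ref{tab} compares Eq.~(\ref{mainT}) with the $L=144$ data of
Ref.~\onlinecite{Pap}. The difference is below $0.8\%$ for
$2^{-6}\le\delta\le2^{-3}$. We omit smaller alternations, for which
finite-size effects become visible. At $\delta=2^{-7}$ the ring is only
five correlation lengths long, and its gap $0.0572(6)$ exceeds our bulk
value $0.0557$.

The energy also contains a regular term proportional to $\delta^2$. As
$\delta\to0$ it is smaller than every term of Eq.~(\ref{mainE}), but it
is not negligible in the range of the data. We remove it by taking
differences of $u(\delta)=[e_0-\tilde e_0(\delta)]/\delta^2$. Using
$dg/d\ln\delta=\frac23g^2/(1-g)$, Eq.~(\ref{mainE}) gives
\be
-\frac{du}{d\ln\delta}=\frac{A^2}{3\sqrt3\,\pi}\,\delta^{-2/3}g\,
\exp\Big[-\frac{3g}{4}+\Big(2\sigma-\frac74\Big)g^2+O(g^3)\Big].
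\label{du}
\ee
The integrals of Eq.~(\ref{du}) over successive factors of two in
$\delta$ are listed in Table~\ref{tab}. They agree with the data to
within $1\%$.

We next translate our gap into the parametrization (\ref{HFL}). The two
couplings are related by
\[
g_H^{-1}+\tfrac12\ln g_H
=\bar g^{-1}+\tfrac12\ln\bar g+c_H+\tfrac12k\bar g+O(\bar g^2),
\]
with $c_H=\ln(\sqrt{8\pi}\,e^{\gamma_E}/\Lambda_0)=0.19810$.
Equation~(\ref{param}) then gives
\be
C(g_H)=\frac3\pi\big[1+0.571\,g_H+0.108\,g_H^2+O(g_H^3)\big].
\label{C}
\ee
The value $C_0=3/\pi$ raises the asymptotic gap of
Ref.~\onlinecite{HFL} by the factor $(\pi/3)^{2/3}$. There is no conflict
with their data. For $2^{-10}\le\delta\le2^{-5}$, which corresponds to
$0.12\le g_H\le0.19$, Eq.~(\ref{C}) and their fit $1+1.80g_H^2$ differ by
less than $0.5\%$. The two curves separate only when extrapolated toward
$g_H=0$.

We have no comparable test of Eq.~(\ref{mainS}). It gives
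$\tilde\Delta_s/\tilde\Delta\approx1.9$ at $\delta=0.005$. The ratios
that Takayoshi and Oshikawa \cite{TO} extracted from correlation lengths
exceed 2, and so lie above the two-triplet threshold. A direct
calculation of the singlet level would be useful.

\section{Summary}

We have derived the energy defect and the triplet and singlet gaps of the
weakly alternating Heisenberg chain through second order in the marginal
coupling, with every constant in closed form. The second-order terms
follow from first-order sine-Gordon results, because a weak anisotropy
cannot shift a singlet level or the center of a triplet. The results fix
the amplitudes of the Black-Emery laws and show that the scale inside
their logarithms grows as $|\ln\delta|^{3/2}$. They replace the fitted
coefficients of Ref.~\onlinecite{HFL} and reproduce published DMRG data
without adjustable parameters.

The method leaves one coefficient undetermined at third order in $g$ for
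each of the three quantities. It also does not give the coefficient of
the regular $\delta^2$ term in the energy.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 & & \multicolumn{4}{c}{$\tilde\Delta(\delta)$}
 & \multicolumn{2}{c}{$u(\delta)-u(2\delta)$}\\
$\delta$ & $g$ & order 0 & order 1 & order 2 & DMRG
 & Eq.~(\ref{du}) & DMRG\\ \hline
$2^{-3}$ & 0.26074 & 0.4866 & 0.4294 & 0.4245 & 0.4214(1) & -- & --\\
$2^{-4}$ & 0.22498 & 0.2847 & 0.2556 & 0.2535 & 0.2526(5)
 & 0.609 & 0.6075(1)\\
$2^{-5}$ & 0.19878 & 0.1686 & 0.1533 & 0.1523 & 0.1525(6)
 & 0.872 & 0.871(3)\\
$2^{-6}$ & 0.17857 & 0.1007 & 0.0924 & 0.0919 & 0.0923(6)
 & 1.262 & 1.25(1)\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}Values of Eq.~(\ref{mainT}) with zero, one and two
terms kept in the exponent, and of the integral of Eq.~(\ref{du}) by the
three-point Simpson rule. The DMRG columns are formed from the $L=144$
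entries in Table I of Ref.~\onlinecite{Pap}, multiplied by $1+\delta$ to
convert them to units of $\tilde J$. The errors assume three units in the
last digit of each entry.}
\end{table}

\end{document}
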